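\documentclass{amsart}
\usepackage{amssymb,latexsym,amsmath}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\QL{\mathcal{L}}
\def\LL{\mathbb{L}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\ff{\mathfrak{f}}
\def\fn{\mathfrak{n}}
\def\gl{\mathfrak{gl}}
\def\glie{{\mathfrak{g}_{\mathrm{Lie}}}}
\def\gann{{\mathfrak{g}^{\mathrm{ann}}}}
\def\CE{H^{\mathrm{CE}}}
\def\Cone{\mathrm{Cone}}

\begin{document}

\title{The Pirashvili complex and rational homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free graded Lie algebra on a Leibniz algebra $\g$ is a subcomplex of the Loday complex of $\g$. Pirashvili conjectured, and Mostovoy and Powell proved, that it has no homology above degree one when $\g$ is free. We describe this homology for an arbitrary Leibniz algebra in characteristic zero and give a necessary and sufficient condition for it to vanish. We then show that Leibniz algebras, localized at the maps which preserve this homology, form a category equivalent to the homotopy category of differential graded Lie algebras concentrated in degrees two and higher. Over $\mathbb{Q}$, this is the homotopy category of 2-connected rational spaces.
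\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a Leibniz algebra over a field of characteristic zero and let $F(\g)$ be the free graded Lie algebra on $\g$ placed in degree one. Pirashvili \cite{P2} (see also \cite{U}) noticed that $F(\g)$ is preserved by the differential of the Loday complex. Its first homology is the maximal Lie quotient $\glie$, and the rest of the homology is a graded Lie algebra $H_{\geq 2}(F(\g))$. In the smallest example, $\g$ is spanned by one element $x$ and $H_{\geq2}(F(\g))$ is spanned by $\llbracket x,x\rrbracket$; this is the homotopy Lie algebra of the 3-sphere. For a free Leibniz algebra, on the other hand, $H_{\geq 2}(F(\g))=0$. This was conjectured by Pirashvili and proved by Mostovoy \cite{M} and, independently, by Powell \cite{Pow}. It implies that $F(\g)$ computes the Quillen derived functors of $\g\mapsto\glie$.

Here we remove the assumption that $\g$ is free. We show that $H_{\geq2}(F(\g))$ is always the homotopy Lie algebra of a small coalgebra $W(\g)$, which is finite-dimensional when $\g$ is (Theorem~\ref{model}). As a consequence, it vanishes if and only if the natural maps
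$$\kappa_j:\CE_j(\glie,\g)\to \CE_{j+1}(\glie)$$
between Chevalley-Eilenberg homology groups are all bijective, and there is a similar criterion in each range of degrees (Theorem~\ref{criterion}). The converse to Pirashvili's conjecture turns out to be false: every positively graded Lie algebra is the maximal Lie quotient of some $\g$ with $H_{\geq2}(F(\g))=0$. However, the vanishing never occurs for a non-zero finite-dimensional $\g$. We also compute the homology when $\g$ is a positively graded Lie algebra, and when $\g$ is finite-dimensional with $\glie$ semisimple.

It remains to ask which homotopy Lie algebras arise in this way. Our main result, Theorem~\ref{main}, says that all of them do, together with all the maps between them. Namely, if one inverts the homomorphisms which induce isomorphisms on $H_{\geq 2}(F(-))$, the category of Leibniz algebras becomes equivalent to the homotopy category of differential graded (DG) Lie algebras concentrated in degrees two and higher. Over $\mathbb{Q}$, Leibniz algebras are therefore a model for 2-connected rational homotopy theory, and the theorem of Mostovoy and Powell says that free Leibniz algebras represent a point.

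Our starting point is Mostovoy's description \cite{M} of $F(\g)$ as the positive part of a DG Lie algebra $\E(\g)$. Powell \cite{Pow} constructs a spectral sequence which relates the homology of $F(\g)$ to the comparison map $HL_*(\g)\to \CE_*(\glie)$. For Lie algebras, the maps $\kappa_j$ appear in Pirashvili's spectral sequence \cite{P1} for the same comparison map, and $W(\g)$ is dual to a truncation of the Weil algebra. Our vanishing criterion is close to the combination of these two spectral sequences; what Theorem~\ref{model} adds is a description of the homology when it does not vanish. The proof of Theorem~\ref{main} rests on an analogue for Lie algebras of the theorem of Kan and Thurston \cite{KT}, which we have not found in the literature. The idea of using acyclic objects as cones, and gluing them in by amalgamated products, comes from the case of groups \cite{KT,BDH}.

\section{Definitions}

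\subsection{DG Lie algebras and their homology}
The ground field $k$ has characteristic zero. All DG Lie algebras are non-negatively graded, with the differential of degree $-1$, and a Lie algebra is regarded as a DG Lie algebra concentrated in degree zero. We write $\LL(V)$ for the free graded Lie algebra on $V$, and $s$ for the suspension. For a DG Lie algebra $L$, we denote by $H_*(L)$ the homology of the underlying complex, by $UL$ the universal enveloping algebra and by $I(L)$ its augmentation ideal. The Chevalley-Eilenberg coalgebra $C_*(L)$ is the graded symmetric coalgebra on $sL$ with the usual differential, and $C_*(L,Y)$ is the corresponding complex with coefficients in a module $Y$. Their homology is denoted by $\CE_*(L)$ and $\CE_*(L,Y)$.

A homomorphism is a \emph{CE-equivalence} if it induces an isomorphism on $\CE_*$. We say that $L$ is \emph{CE-acyclic} if $\CE_i(L)=0$ for $i>0$, and \emph{aspherical} if $H_i(L)=0$ for $i>0$. If $H_i(L)=0$ for $i<n$, then $L$ is quasi-isomorphic to its subalgebra $\tau_nL$, which consists of the cycles of degree $n$ and all the elements of higher degree.

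We shall use the following standard facts; see \cite[Appendix B]{Q}, \cite[\S\S21--22]{FHT} and \cite{Hin}.
\begin{enumerate}[(A)]
\item $H_*(UL)=U(H_*(L))$, and $H_*(\LL(V))=\LL(H_*(V))$ for a complex $V$.
\item A quasi-isomorphism is a CE-equivalence. A CE-equivalence between DG Lie algebras with $H_0=0$ is a quasi-isomorphism. (Applying $\tau_1$ reduces this to the positively graded case.)
\item The functor $C_*$ has a left adjoint $\QL$, defined on connected cocommutative DG coalgebras. As a graded Lie algebra, $\QL(C)=\LL(s^{-1}C_{>0})$. The unit $C\to C_*(\QL(C))$ is a quasi-isomorphism.
\item Let $A\to L$ be a surjection with kernel $K$. The Hochschild-Serre spectral sequence converges to $\CE_*(A)$ and has $E^1_{p,q}=C_p(L)\otimes \CE_q(K)$, with the bottom row $C_*(L)$. In particular, if $\CE_q(K)=0$ for $1\leq q\leq n$, then $\CE_i(A)\to\CE_i(L)$ is onto for $i\leq n+1$. If $K$ is CE-acyclic, $A\to L$ is a CE-equivalence.
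\item For a subalgebra $B\subseteq L$, the graded left (or right) $UB$-module $UL$ has a basis containing $1$. Thus $UL$ and $UL/UB$ are semifree DG modules, as one sees by filtering the basis by degree. The map $C_*(B,Y)\to C_*(L,UL\otimes_{UB}Y)$ is a quasi-isomorphism (Shapiro's lemma).
\end{enumerate}

We also need the Hurewicz theorem in the following form.

\begin{lemma}\label{hurewicz}
Let $n\geq 1$ and suppose that $H_i(L)=0$ for $i<n$. Then $H_j(L)\cong\CE_{j+1}(L)$ for $0\leq j\leq 2n-1$.
\end{lemma}
\begin{proof}
We may replace $L$ by $\tau_nL$. The quotient of $C_*(L)$ by the subcomplex $k\oplus sL$ is then zero in degrees below $2n+2$.
\end{proof}

\subsection{Leibniz algebras and pairs}
Our Leibniz algebras are left Leibniz algebras: $[x,[y,z]]=[[x,y],z]+[y,[x,z]]$. The span of the elements $[x,x]$ is an ideal $\gann$, and $\glie=\g/\gann$ acts on $\g$ by the left brackets.

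A \emph{pair} $P=(\h,M)$ consists of a Lie algebra $\h$, an $\h$-module $M$ and a map of modules $\partial:M\to\h$. These are the Lie algebras in the category of linear maps of Loday and Pirashvili \cite{LP}. The module $M$ of a pair is a Leibniz algebra with the bracket $[x,y]=\partial x\cdot y$. Conversely, a Leibniz algebra $\g$ gives the pair $(\glie,\g)$, and we identify the category $\mathbf{Leib}$ of Leibniz algebras with a full subcategory of the category of pairs.

Set $F(M)=\LL(sM)$ and
$$\E(P)=\h\ltimes F(M),$$
with the differential that vanishes on $\h$ and equals $\partial$ on the generators in degree one. For a Leibniz algebra, $\E(\g)$ is the universal enveloping DG Lie algebra of \cite{M}. By \cite[\S5]{M}, the quotient complex $\E(\g)/\E_0(\g)$ is Pirashvili's complex $F(\g)$, so that
$$H_j(\E(\g))=H_j(F(\g))\quad\text{for } j\geq2.$$

\begin{lemma}\label{pairs}
A pair $P$ is a Leibniz algebra if and only if $H_0(\E(P))=H_1(\E(P))=0$. Equivalently, $\partial$ is onto and $\CE_2(\E(P))=0$.
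\end{lemma}
\begin{proof}
For $x,y\in M$ we have $d\llbracket x,y\rrbracket=[x,y]+[y,x]$. Hence $H_0(\E(P))=\h/\partial M$ and $H_1(\E(P))=\ker\partial/M^{\mathrm{ann}}$. Both vanish precisely when $\partial$ identifies $\h$ with $M_{\mathrm{Lie}}$. The second statement follows from Lemma~\ref{hurewicz} with $n=1$.
\end{proof}

\section{The homology of the free Lie algebra complex}

\subsection{The truncated Weil coalgebra}
Let $P=(\h,M)$ be a pair. Define the \emph{weight} of a monomial in $C_*(\E(P))$ as the total number of letters from $M$ in it. The coproduct, and the part of the differential which comes from the bracket, preserve the weight. The part which comes from $\partial$ lowers it by one. Therefore, the elements of weight at most one form a DG subcoalgebra $W(P)$, with
$$W_n(P)=\Lambda^n\h\ \oplus\ (M\otimes\Lambda^{n-2}\h).$$
There is an exact sequence of complexes
\begin{equation}\label{ses}
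0\to C_*(\h)\to W(P)\to s^2C_*(\h,M)\to0.
\end{equation}
Up to sign, its connecting homomorphism $\kappa_j:\CE_j(\h,M)\to\CE_{j+1}(\h)$ is induced by
$$m\otimes x_1\wedge\ldots\wedge x_j\mapsto \partial m\wedge x_1\wedge\ldots\wedge x_j.$$
So, for $j\geq0$ we have exact sequences
\begin{equation}\label{les}
0\to\operatorname{coker}\kappa_j\to H_{j+1}(W(P))\to\ker\kappa_{j-1}\to0.
\end{equation}

\begin{proposition}\label{weil}
The inclusion $W(P)\to C_*(\E(P))$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Filter the quotient $C_*(\E(P))/W(P)$ by weight. The successive quotients of this filtration are the complexes $C_*(\h,Y_w)$, $w\geq2$, where $Y_w$ is the part of weight $w$ in the Chevalley-Eilenberg complex of the graded Lie algebra $F(M)$, taken with the zero differential. Since $F(M)$ is free, its Chevalley-Eilenberg homology is $k\oplus s^2M$ and lies in weights zero and one. Hence, for $w\geq 2$, the bounded complex of $\h$-modules $Y_w$ is exact, and so is $C_*(\h,Y_w)$.
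\end{proof}

\begin{theorem}\label{model}
For every Leibniz algebra $\g$ there is a natural quasi-isomorphism $\QL(W(\g))\to\E(\g)$. In particular,
$$H_{\geq2}(F(\g))\cong H_*(\QL(W(\g)))$$
as graded Lie algebras.
\end{theorem}
\begin{proof}
Take the map adjoint to the inclusion $W(\g)\to C_*(\E(\g))$. It is a CE-equivalence by (C) and Proposition~\ref{weil}. Each $x\in\g\subseteq W_2(\g)$ is primitive and has the boundary $\pm\partial x$. Since $\partial$ is onto, all the generators of $\QL(W(\g))$ of degree zero are boundaries, and $H_0(\QL(W(\g)))=0$. As $H_0(\E(\g))=0$ as well, (B) applies.
\end{proof}

\subsection{The vanishing criterion}

\begin{theorem}\label{criterion}
Let $\g$ be a Leibniz algebra and $n\geq1$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $H_j(F(\g))=0$ for $2\leq j\leq n$;
\item $\kappa_j:\CE_j(\glie,\g)\to\CE_{j+1}(\glie)$ is bijective for $j<n$ and surjective for $j=n$.
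\end{enumerate}
If they hold, there are natural exact sequences
$$0\to\operatorname{coker}\kappa_j\to H_j(F(\g))\to\ker\kappa_{j-1}\to0\qquad (n<j\leq 2n+1).$$
In particular, $H_{\geq2}(F(\g))=0$ if and only if all the maps $\kappa_j$ are bijective.
\end{theorem}
\begin{proof}
By Lemma~\ref{pairs}, condition (i) means that $H_j(\E(\g))=0$ for $j\leq n$. By Proposition~\ref{weil} and Lemma~\ref{hurewicz}, applied inductively, this is equivalent to $H_{j+1}(W(\g))=0$ for $0\leq j\leq n$. By (\ref{les}), the latter is (ii). In this case, Lemma~\ref{hurewicz} gives $H_j(\E(\g))\cong H_{j+1}(W(\g))$ for $j\leq2n+1$, and we use (\ref{les}) again.
\end{proof}

For $n=1$ both conditions hold for every $\g$, so the exact sequences describe $H_2(F(\g))$ and $H_3(F(\g))$ in general. If $\g$ is the free Leibniz algebra on $V$, then $\glie=\LL(V)$ and $\g$ is the free $\glie$-module on $V$. In this case $\kappa_0$ is the identity of $V$, while for $j>0$ both the source and the target of $\kappa_j$ are zero. We recover the theorem of Mostovoy and Powell.

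\begin{corollary}\label{finite}
If $\g\neq0$ is finite-dimensional, then $H_j(F(\g))\neq0$ for some $j$ with $2\leq j\leq\dim\glie+1$.
\end{corollary}
\begin{proof}
We have $\glie\neq0$, since otherwise the bracket of $\g$ would vanish and $\g=\gann$ would be zero. Hence the Euler characteristic of $W(\g)$, which is $1+\dim\g$ times that of $\Lambda^*\glie$, is zero. As $H_0(W(\g))=k$, there is a smallest $j\geq0$ with $H_{j+1}(W(\g))\neq0$. Clearly, $j+1\leq\dim\glie+2$. By Lemmas~\ref{hurewicz} and~\ref{pairs}, $j\geq2$ and $H_j(F(\g))\cong H_{j+1}(W(\g))$.
\end{proof}

\subsection{Graded and semisimple algebras}

\begin{proposition}\label{free}
Let $\g$ be a Leibniz algebra for which all the maps $\kappa_j$ are surjective. Then $H_{\geq2}(F(\g))$ is a free graded Lie algebra, whose space of generators in degree $j$ is isomorphic to $\ker\kappa_{j-1}$.
\end{proposition}
\begin{proof}
Write $W=W(\g)$ and let $K$ be the graded space with $K_i=\ker\kappa_{i-2}$. It is concentrated in degrees $i\geq3$. By (\ref{les}), the projection $W\to W/C_*(\glie)$ maps $H_{>0}(W)$ isomorphically onto $K$. Choose a chain map $W/C_*(\glie)\to K$ which induces a retraction of the homology onto $K$. The composite $\rho:W_{>0}\to K$ is a quasi-isomorphism and vanishes in weight zero. Every term in the reduced coproduct of $W$ has a factor of weight zero, and hence is annihilated by $\rho\otimes\rho$. Thus $\rho$ gives a quasi-isomorphism of coalgebras $W\to k\oplus K$, where $K$ is primitive. By (C) and (B), the induced map $\QL(W)\to\LL(s^{-1}K)$ is a quasi-isomorphism. Now apply Theorem~\ref{model}.
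\end{proof}

In the next statement, a \emph{positively graded} Lie algebra is an ordinary Lie algebra with an auxiliary grading $\h=\bigoplus_{m\geq1}\h^{(m)}$. Let $D$ be the derivation which multiplies $\h^{(m)}$ by $m$. Since $I(\h)$ is the target of the universal derivation of $\h$, the map $D$ extends to a map of left modules $\partial:I(\h)\to\h$. This is the Dynkin map
$$\partial(x_1x_2\ldots x_n)=[x_1,[x_2,\ldots,[x_{n-1},Dx_n]\ldots]].$$

\begin{proposition}\label{graded}
Let $\h$ be a positively graded Lie algebra.
\begin{enumerate}[(i)]
\item The space $\g=I(\h)$, with the bracket $[u,v]=(\partial u)v$, is a Leibniz algebra such that $\glie=\h$ and $H_{\geq2}(F(\g))=0$. It is not free unless $\h$ is a free Lie algebra.
\item $H_{\geq2}(F(\h))$ is the free graded Lie algebra generated in each degree $j\geq2$ by the kernel of the map $\CE_{j-1}(\h,\h)\to\CE_j(\h)$, and this map is surjective.
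\end{enumerate}
\end{proposition}
\begin{proof}
The sequence $0\to I(\h)\to U\h\to k\to0$ gives isomorphisms $\CE_{j+1}(\h)\to\CE_j(\h,I(\h))$ for $j\geq0$. Up to sign, they are given on cycles by
$$x_0\wedge\ldots\wedge x_j\mapsto\sum_i(-1)^ix_i\otimes x_0\wedge\ldots\widehat{x}_i\ldots\wedge x_j.$$
Composing this with the map $\kappa_j$ of the pair $(\h,I(\h))$, we obtain the action of $D$ on $\CE_{j+1}(\h)$. This action is invertible, since $\CE_{j+1}(\h)$ is positively graded. So all the $\kappa_j$ are bijective for this pair. As $\partial$ is onto, the pair is a Leibniz algebra by (\ref{les}), Proposition~\ref{weil} and Lemma~\ref{pairs}. Theorem~\ref{criterion} now gives the vanishing in (i). The last claim in (i) holds because the maximal Lie quotient of a free Leibniz algebra is free.

The maps $\kappa_j$ of $(\h,I(\h))$ factor through those of $(\h,\h)$. The latter are therefore surjective, and (ii) follows from Proposition~\ref{free}.
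\end{proof}

For example, the polynomials in two variables without constant term, with the bracket $[u,v]=u_1v$ where $u_1$ is the linear part of $u$, form a non-free Leibniz algebra for which the conclusion of Pirashvili's conjecture holds.

Recall that the cohomology of a finite-dimensional semisimple Lie algebra is an exterior algebra on generators of degrees $2m_1+1,\ldots,2m_r+1$, where the $m_i$ are its exponents, and that its homology with coefficients in a non-trivial finite-dimensional irreducible module is zero \cite{K}.

\begin{proposition}
Let $\g$ be a finite-dimensional Leibniz algebra such that $\glie$ is semisimple, with exponents $m_1,\ldots,m_r$. Then $H_{\geq2}(F(\g))$ is an abelian Lie algebra with a basis of elements of degrees $2m_1,\ldots,2m_r$.
\end{proposition}
\begin{proof}
Since $\kappa_0$ is bijective and $\glie$ is perfect, the module $\g$ has no trivial summands. Hence $\CE_*(\glie,\g)=0$ and, by (\ref{ses}), the commutative DG algebra dual to $W(\g)$ has the same cohomology ring as $\glie$. Choosing cocycles which represent the generators of this ring, and dualizing, we get a quasi-isomorphism of coalgebras $W(\g)\to C_*(\mathfrak p)$, where $\mathfrak p$ is the abelian graded Lie algebra in the statement. The adjoint map $\QL(W(\g))\to\mathfrak p$ is a quasi-isomorphism by (C) and (B).
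\end{proof}

\section{The Kan-Thurston theorem for Lie algebras}

\subsection{Amalgamated products}
A commutative square of complexes is a \emph{homotopy pushout} if its total complex is exact. In such a square, an arrow is a quasi-isomorphism if and only if the parallel arrow is.

We use the normal form theorem for amalgamated products of rings \cite{Cohn}. Let $R$ be a subring of $S_1$ and $S_2$ such that the quotients $\overline S_i=S_i/R$ are free left $R$-modules. Then the $S_i$ embed in $S_1*_RS_2$. The filtration of this ring by the length of words starts with $R$, and its $n$th successive quotient is the sum of the two alternating products
\begin{equation}\label{words}
\overline S_1\otimes_R\overline S_2\otimes_R\overline S_1\otimes_R\cdots,\qquad \overline S_2\otimes_R\overline S_1\otimes_R\overline S_2\otimes_R\cdots
\end{equation}
with $n$ factors each.

\begin{lemma}\label{amalgam}
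Let $B\to L_1$ and $B\to L_2$ be injective homomorphisms of DG Lie algebras, and let $L=L_1*_BL_2$ be their pushout.
\begin{enumerate}[(i)]
\item The complexes $C_*(B)$, $C_*(L_1)$, $C_*(L_2)$ and $C_*(L)$ form a homotopy pushout square.
\item If $B$, $L_1$ and $L_2$ are aspherical and both maps $H_0(B)\to H_0(L_i)$ are injective, then $L$ is aspherical.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $R=UB$ and $S_i=UL_i$, so that $UL=S_1*_RS_2$. By (E), the normal form theorem applies. In particular, the $L_i$ are subalgebras of $L$.

(i) A derivation from $L$ to a graded module is the same thing as a pair of derivations from $L_1$ and $L_2$ which agree on $B$. Since the augmentation ideal represents derivations, the sequence
$$0\to UL\otimes_RI(B)\to \bigl(UL\otimes_{S_1}I(L_1)\bigr)\oplus\bigl(UL\otimes_{S_2}I(L_2)\bigr)\to I(L)\to0$$
is exact at the last two terms. It is exact at the first term because $UL$ is free over $R$, so that $UL\otimes_RI(B)$ embeds in $UL$. By Shapiro's lemma, the complexes $C_*(X,I(X))$, for $X=B,L_1,L_2,L$, form a homotopy pushout square. So do the complexes $C_*(X,UX)$, as they are naturally quasi-isomorphic to $k$. Hence the same is true of the quotients $C_*(X)$.

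(ii) By (A), the homology of $R$ and $S_i$ is concentrated in degree zero. The homology of $\overline S_i$ is then $U(H_0(L_i))/U(H_0(B))$, which is a free left $H_0(R)$-module in degree zero. Being semifree, the left DG module $\overline S_i$ is homotopy equivalent to a direct sum of copies of $R$. Consequently, for any right DG module $Y$, the complex $Y\otimes_R\overline S_i$ is quasi-isomorphic to a direct sum of copies of $Y$. By induction on $n$, the products (\ref{words}) have homology only in degree zero. The same then holds for $UL$ and, by (A), for $L$.
\end{proof}

\subsection{Cones}
For a unital associative algebra $S$, write $\gl(S)=\bigcup_n\gl_n(S)$. By the Loday-Quillen-Tsygan theorem \cite[Theorem 10.2.5]{Loday}, $\CE_*(\gl(S))$ is the free graded commutative algebra on the shifted cyclic homology $HC_{*-1}(S)$. We combine this with the usual Eilenberg swindle.

\begin{lemma}\label{gamma}
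There is an endofunctor $\Gamma$ of the category of Lie algebras, with a natural embedding $\fb\subset\Gamma(\fb)$, such that $\Gamma(\fb)$ is CE-acyclic and $\CE_*(\Gamma(\fb),\Gamma(\fb))=0$. An action of a Lie algebra on $\fb$ by derivations extends naturally to $\Gamma(\fb)$.
\end{lemma}
\begin{proof}
Let $V$ be a vector space of countably infinite dimension and $R=\mathrm{End}_k(V)$. Identifying $V$ with the direct sum of countably many copies of itself, we obtain an endomorphism $\sigma(f)=f\oplus f\oplus\cdots$ of $R$. The non-unital homomorphisms
$$f\mapsto\mathrm{diag}(f,\sigma(f),0)\quad\text{and}\quad f\mapsto\mathrm{diag}(0,\sigma(f),0)$$
from $R$ to $M_3(R)=\mathrm{End}_k(V^3)$ define isomorphic representations of $R$, and so they are conjugate. Therefore, they induce the same map in Hochschild homology. Composing with the generalized trace \cite[\S1.2]{Loday}, we get $\mathrm{id}+\sigma_*=\sigma_*$. Hence $HH_*(R)=0$. By the K\"unneth formula and Connes' exact sequence, $HC_*(R\otimes S)=0$ for any unital algebra $S$, so that $\gl(R\otimes S)$ is CE-acyclic.

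Set $\Gamma(\fb)=\gl(R\otimes U\fb)$, and send $x\in\fb$ to the matrix whose only non-zero entry is $1\otimes x$ in the upper left corner. Derivations of $\fb$ act on $\Gamma(\fb)$ through $U\fb$. Finally, $\CE_n(\Gamma(\fb),\Gamma(\fb))$ is a direct summand of $\CE_{n+1}$ of the Lie algebra
$$\Gamma(\fb)\otimes k[t]/(t^2)=\gl\bigl(R\otimes U\fb\otimes k[t]/(t^2)\bigr),$$
namely the part of degree one in $t$. This Lie algebra is also CE-acyclic.
\end{proof}

For a DG Lie algebra $B$, let $\Cone(B)=B\otimes\Lambda[\varepsilon]$, where $|\varepsilon|=1$ and $d\varepsilon=1$. It contains $B$ and has zero homology. Put
$$\widehat B=\Gamma(H_0(B))\times\Cone(B).$$
Then $\widehat B$ is aspherical and CE-acyclic, and the natural map $B\to\widehat B$ is injective and induces an injection on $H_0$.

\subsection{Aspherical covers}
A \emph{cover} of $L$ is a surjection $A\to L$ with $A$ aspherical. We call it \emph{$n$-acyclic} if its kernel $K$ satisfies $\CE_i(K)=0$ for $1\leq i\leq n$.

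\begin{theorem}\label{kt}
Every DG Lie algebra $L$ has a cover $A(L)\to L$, functorial in $L$, whose kernel is CE-acyclic. In particular, there are natural CE-equivalences
$$L\leftarrow A(L)\to H_0(A(L))$$
which connect $L$ with an ordinary Lie algebra.
\end{theorem}
\begin{proof}
We first construct functorial $n$-acyclic covers $A_n(L)\to L$ by induction on $n$. Let $V$ be the direct sum of $L_0$, in degree zero, and of the two-term complexes $\mathrm{id}:L_i\to L_i$, in degrees $i$ and $i-1$, for all $i\geq1$. There is an obvious surjective chain map $V\to L$, and $A_0(L)=\LL(V)$ is aspherical by (A).

Assume that the functor $A_n$ is defined. Let $p:A\to L$ be any cover and $K$ its kernel. Consider the cover $q:B=A_n(K)\to K$. By (D), it is surjective on $\CE_i$ for $i\leq n+1$. Embed $B$ in $A\times\widehat B$ by $b\mapsto(q(b),b)$ and set
$$A'=(A\times\widehat B)*_B\widehat B.$$
By Lemma~\ref{amalgam}(ii), $A'$ is aspherical. Since $pq=0$, there is a homomorphism $p':A'\to L$ which equals $p$ on $A$ and vanishes on both copies of $\widehat B$. It is a cover, and $A\to A'$ is a map of covers. Let $K'=\ker p'$.

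We claim that $\CE_i(K)\to\CE_i(K')$ is zero for $1\leq i\leq n+1$. As $\widehat B$ is CE-acyclic, the inclusion $K\to K\times\widehat B$ and the projection back to $K$ induce mutually inverse maps on $\CE_*$. Therefore, the two maps $B\to K\times\widehat B$ given by $b\mapsto(q(b),0)$ and $b\mapsto(q(b),b)$ agree on $\CE_*$. The composite of the second one with $K\times\widehat B\to K'$ factors through the other copy of $\widehat B$, which lies in $K'$. So $B\xrightarrow{q}K\to K'$ is zero on $\CE_i$ for $i>0$, and the claim follows from the surjectivity of $q_*$.

The passage from $A$ to $A'$ is a functor on the category of covers; denote it by $\Theta_n$. Homology, kernels and $C_*$ commute with filtered colimits. Hence, the colimit of
$$A_0(L)\to\Theta_nA_0(L)\to\Theta_n\Theta_nA_0(L)\to\cdots$$
is an $(n+1)$-acyclic cover, which we take for $A_{n+1}(L)$. This completes the induction. For the same reason, the colimit $A(L)$ of
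$$A_0(L)\to\Theta_0A_0(L)\to\Theta_1\Theta_0A_0(L)\to\Theta_2\Theta_1\Theta_0A_0(L)\to\cdots$$
is a cover with CE-acyclic kernel. The last statement follows from (D) and (B).
\end{proof}

\section{Leibniz algebras as rational homotopy types}

Call a morphism of pairs $P\to P'$ an \emph{equivalence} if $W(P)\to W(P')$ is a quasi-isomorphism or, what is the same by Proposition~\ref{weil}, if $\E(P)\to\E(P')$ is a CE-equivalence. By (B), a homomorphism of Leibniz algebras is an equivalence if and only if it induces an isomorphism on $H_{\geq2}(F(-))$. We shall often use the following consequence of (\ref{ses}): if $\CE_*(\h,M)=0$, then $(\h,0)\to(\h,M)$ is an equivalence, that is, $\h\to\E(\h,M)$ is a CE-equivalence.

\subsection{From Lie algebras to Leibniz algebras}

\begin{lemma}\label{module}
There is a functor $\h\mapsto\N(\h)=(\h,N(\h))$ from Lie algebras to pairs such that $\CE_*(\h,N(\h))=0$, and such that $\partial$ is onto whenever $\h$ is perfect. If $\CE_1(\h)=\CE_2(\h)=0$, the pair $\N(\h)$ is a Leibniz algebra.
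\end{lemma}
\begin{proof}
Fix a vector space $V$ with a countably infinite basis. Consider linear maps $p:V\to\h$ and $\sigma:V\to\h\otimes V$ such that
$$p(v)=\sum[a_i,p(v_i)]\quad\text{whenever}\quad\sigma(v)=\sum a_i\otimes v_i.$$
Extend them to maps of modules $p:U\h\otimes V\to\h$ and $\sigma:U\h\otimes V\to U\h\otimes V$; then $p\sigma=p$. The colimit $N_{p,\sigma}$ of
$$U\h\otimes V\xrightarrow{\sigma}U\h\otimes V\xrightarrow{\sigma}\cdots$$
therefore maps to $\h$. The homology of $\h$ with coefficients in $U\h\otimes V$ is $V$, in degree zero, and $\sigma$ induces the zero map on it. Hence $\CE_*(\h,N_{p,\sigma})=0$. Let $N(\h)$ be the direct sum of the $N_{p,\sigma}$ over all choices of $(p,\sigma)$. This is functorial: a homomorphism $f$ sends the summand indexed by $(p,\sigma)$ to the summand indexed by $(fp,(f\otimes1)\sigma)$.

Suppose that $\h$ is perfect and choose, for every $y\in\h$, an expression $y=\sum[a_i,b_i]$. Any $x\in\h$ lies in a countable set $S$ which contains, together with each $y$, the corresponding $b_i$. Label some of the basis vectors of $V$ as $e_y$ with $y\in S$, and put $p(e_y)=y$ and $\sigma(e_y)=\sum a_i\otimes e_{b_i}$. Let $p$ and $\sigma$ vanish on the other basis vectors. Then $x$ is in the image of $N_{p,\sigma}$, so $\partial$ is onto. The last statement follows from Lemma~\ref{pairs}, since $\CE_2(\E(\N(\h)))=\CE_2(\h)$.
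\end{proof}

\subsection{Killing the homology of the module}
In order to compare an arbitrary Leibniz algebra with one of the form $\N(\h)$, we show that all of the homology of $W(P)$ can be moved into the Lie algebra of the pair.

\begin{lemma}\label{plus}
There is a functor $P\mapsto P^+=(\h^+,M^+)$ on the category of pairs, with a natural equivalence $P\to P^+$, such that $\CE_*(\h^+,M^+)=0$.
\end{lemma}
\begin{proof}
Let $P=(\h,M)$. We refer to $\CE_*(\h,M)$ as the \emph{module homology} of $P$. The pair $P^+$ will be obtained by gluing, and all the steps below are functorial.

Let $\ff=\LL(M)$ be the free Lie algebra on $M$ in degree zero, and define a pair $P_0=(\fc,M_0)$ by
$$\fc=\h\ltimes\ff,\qquad M_0=U\fc\otimes_{U\h}M,\qquad\partial_0(u\otimes m)=u\cdot m\in\ff.$$
The DG Lie algebra $\E(P_0)$ is generated by $\h$, $M$ and $sM$, and the only relations are those which specify the bracket of $\h$ and its actions on $M$ and $sM$. Thus $\E(P_0)=\h\ltimes\LL(M\oplus sM)$ with $d(sm)=m$. By (A), the inclusion $(\h,0)\to P_0$ is an equivalence.

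There is a morphism $\alpha:P_0\to P$. On $\fc$, it is the identity of $\h$ and sends $m\in M\subset\ff$ to $\partial m$; on $M_0$, it is $u\otimes m\mapsto\alpha(u)m$. By Shapiro's lemma, $\alpha$ induces an isomorphism on the module homology.

Next, let $\fn=\Gamma(\ff)$ and consider the pair $T=(\h\ltimes\fn,\fn)$, in which $\partial$ is the inclusion. By Lemma~\ref{gamma} and the Hochschild-Serre spectral sequence, $T$ has zero module homology and $\h\to\h\ltimes\fn$ is a CE-equivalence. So $(\h,0)\to T$ is an equivalence. It follows that the morphism $\beta:P_0\to T$, given by the inclusion on $\fc$ and by $\partial_0$ on $M_0$, is an equivalence.

Now we make $\alpha$ and $\beta$ injective. In the semidirect products below, modules are regarded as abelian Lie algebras. Let $\fa=\Gamma(\fc\ltimes M_0)$ and $Q=(\fa,\fa\oplus\fa)$, with $\partial$ the first projection. The inclusion $\fc\subset\fa$ and the map $m\mapsto(\partial_0m,m)$ embed $P_0$ in $Q$. Together with $\alpha$ and $\beta$, this gives embeddings of $P_0$ in
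$$P_1=P\times Q\quad\text{and}\quad P_2=T\times Q.$$
By Lemma~\ref{gamma} and the K\"unneth formula, the inclusions $P\to P_1$ and $T\to P_2$, as well as the projections back, are equivalences and induce isomorphisms on the module homology. Therefore, $P_0\to P_1$ is an isomorphism on the module homology, $P_0\to P_2$ is an equivalence, and the module homology of $P_2$ is zero.

Write $P_i=(\h_i,M_i)$ for $i=0,1,2$. Grade $\h_i\ltimes M_i$ by giving weight zero to $\h_i$ and weight one to $M_i$. The Lie algebra
$$E=(\h_1\ltimes M_1)*_{\h_0\ltimes M_0}(\h_2\ltimes M_2)$$
inherits this grading; let $\h^+$ and $M^+$ be its parts of weights zero and one. The maps $(x,m)\mapsto(x,\partial m)$ induce a homomorphism $E\to\h^+\ltimes\h^+$, whose component of weight one is a map of modules $\partial:M^+\to\h^+$. This defines $P^+$, together with a commutative square formed by $P_0$, $P_1$, $P_2$ and $P^+$.

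The parts of weights zero and one in $C_*(E)$ are $C_*(\h^+)$ and $sC_*(\h^+,M^+)$, and similarly for each $\h_i\ltimes M_i$. By Lemma~\ref{amalgam}(i), our square of pairs becomes a homotopy pushout after applying either of the functors $(\h,M)\mapsto C_*(\h)$ and $(\h,M)\mapsto C_*(\h,M)$. By (\ref{ses}), the same is true for the functor $W$. Hence $P_1\to P^+$ is an equivalence, and $P^+$ has the same module homology as $P_2$. The composite $P\to P_1\to P^+$ is the required equivalence.
\end{proof}

\subsection{The equivalence of homotopy categories}
Let $\mathbf{D}$ be the category of DG Lie algebras with $H_0=H_1=0$, and $\mathrm{Ho}(\mathbf{D})$ its localization at the quasi-isomorphisms. The functor $\tau_2$ identifies $\mathrm{Ho}(\mathbf D)$ with the homotopy category of DG Lie algebras concentrated in degrees two and higher. Let $\mathrm{Ho}(\mathbf{Leib})$ be the localization of $\mathbf{Leib}$ at the homomorphisms which induce isomorphisms on $H_{\geq2}(F(-))$.

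\begin{theorem}\label{main}
The functor $\E$ induces an equivalence of categories $\mathrm{Ho}(\mathbf{Leib})\to\mathrm{Ho}(\mathbf{D})$.
\end{theorem}
\begin{proof}
For a DG Lie algebra $L$ with $\CE_1(L)=\CE_2(L)=0$, put
$$G(L)=\N\bigl(H_0(A(L))\bigr).$$
By Theorem~\ref{kt} and Lemma~\ref{module}, this is a Leibniz algebra, and $G$ takes CE-equivalences to equivalences. By Lemma~\ref{hurewicz}, the functor $G$ is defined on all of $\mathbf D$. We show that both composites of $G$ and $\E$ are connected to the identity by natural chains of weak equivalences.

Let $L\in\mathbf D$ and $A=A(L)$. We have CE-equivalences $A\to L$ and $A\to H_0(A)\to\E(G(L))$. Together with the embedding $A\subset\Cone(A)$, they allow us to form the amalgamated product
$$Z=\bigl(L\times\Cone(A)\bigr)*_A\bigl(\E(G(L))\times\Cone(A)\bigr).$$
The embeddings of $A$ in the two factors are CE-equivalences. By Lemma~\ref{amalgam}(i), so are the natural maps
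$$L\to Z\leftarrow\E(G(L)).$$
In both factors all the elements of degree zero are boundaries, and these elements generate $Z_0$. Hence $H_0(Z)=0$. By (B), both maps are quasi-isomorphisms and, in particular, $Z\in\mathbf D$.

Now let $\g$ be a Leibniz algebra, and let $\g\to(\h^+,M^+)$ be the equivalence of Lemma~\ref{plus}. Then $\CE_*(\h^+)\cong H_*(W(\g))$, so that $\CE_1(\h^+)=\CE_2(\h^+)=0$. The pair
$$\g'=(\h^+,M^+\oplus N(\h^+))$$
has zero module homology and surjective $\partial$. Therefore, $\h^+\to\E(\g')$ is a CE-equivalence, and $\g'$ is a Leibniz algebra by Lemma~\ref{pairs}. We obtain a natural chain of homomorphisms of Leibniz algebras
$$\g\to\g'\leftarrow\N(\h^+)\leftarrow G(\h^+)\to G(\E(\g'))\leftarrow G(\E(\g)).$$
The first two arrows are equivalences because $M^+$ and $N(\h^+)$ have zero homology. The third is obtained by applying $\N$ to the CE-equivalence $H_0(A(\h^+))\to\h^+$. The last two are obtained by applying $G$ to the CE-equivalences $\h^+\to\E(\g')\leftarrow\E(\g)$. Thus all five arrows are equivalences.
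\end{proof}

\begin{corollary}
Every graded Lie algebra concentrated in degrees two and higher is isomorphic to $H_{\geq2}(F(\g))$ for some Leibniz algebra $\g$. For $k=\mathbb Q$, the category $\mathrm{Ho}(\mathbf{Leib})$ is equivalent to the homotopy category of pointed 2-connected rational spaces, and the space $X_\g$ corresponding to $\g$ satisfies
$$\pi_{j+1}(X_\g)\cong H_j(F(\g))\quad(j\geq2),\qquad H_*(X_\g;\mathbb Q)\cong H_*(W(\g)).$$
\end{corollary}
\begin{proof}
For the first statement, take $\g=G(L)$, where $L$ is the given graded Lie algebra with the zero differential. For the second, recall Quillen's theorem \cite[Theorem I]{Q}: the rational homotopy category of pointed 2-connected spaces is equivalent to the homotopy category of DG Lie algebras over $\mathbb Q$ concentrated in degrees two and higher. If $L$ corresponds to $X$, then $H_j(L)=\pi_{j+1}(X)\otimes\mathbb Q$ and $\CE_*(L)=H_*(X;\mathbb Q)$. It remains to apply Theorem~\ref{main} and Proposition~\ref{weil}.
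\end{proof}

In particular, the set of degrees $j\geq2$ in which $H_j(F(\g))\neq0$ can be prescribed arbitrarily, so no finite part of the criterion in Theorem~\ref{criterion} implies the rest.

\begin{remark}
Infinite-dimensional algebras cannot be avoided in Theorem~\ref{main}: by the proof of Corollary~\ref{finite}, a non-zero finite-dimensional Leibniz algebra always represents a homotopy type of Euler characteristic zero. We do not know whether every object of $\mathrm{Ho}(\mathbf{Leib})$ can be represented by a Lie algebra.
\end{remark}

\end{document}
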